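# Prescribed curvature for bundles on a surface and on a Kähler manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be a closed oriented surface of positive genus and $G$ a connected semisimple Lie group with finite centre. We show that every adjoint-valued 2-form on every principal $G$-bundle over $\Sigma$ is the curvature of a connection if and only if the maximal compact subgroup of $G$ is semisimple. In particular, the Atiyah–Bott momentum mapping is surjective for compact semisimple $G$. We then fix a holomorphic vector bundle on a compact Kähler manifold and determine which self-adjoint endomorphisms occur as its mean curvature. The criterion compares degrees of subsheaves with integrals of eigenvalues. For a scalar endomorphism it reduces to that of Narasimhan–Seshadri, Donaldson and Uhlenbeck–Yau. Finally we work out the case of a rank two bundle on the sphere.

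## Introduction

Let $P$ be a principal bundle over a manifold. A 2-form with values in the adjoint bundle $\operatorname{ad}(P)$ is a *curvature form* if it is the curvature $F_A$ of some connection $A$ on $P$. The *prescribed curvature problem* asks which 2-forms have this property. For an abelian structure group, de Rham's theorem gives the answer. In this paper we solve the problem on closed oriented surfaces of positive genus, for all compact connected groups and for all semisimple groups with finite centre and no factor of Hermitian type. For unitary groups we solve a finer problem, in which the holomorphic isomorphism class of the bundle is prescribed as well. There the base may be any compact Kähler manifold, and what is prescribed is the *mean curvature* $i\Lambda F_A$. On a surface this is the whole curvature.

The local problem was studied by DeTurck–Talvacchia [5] and DeTurck–Goldschmidt–Talvacchia [4], who treated generic analytic forms in dimension three. In dimension two the local problem is trivial and the difficulty is global. The case of a central form is classical: it leads to flat bundles, to Milnor's inequality [12], and to the theorems of Narasimhan–Seshadri [13], Donaldson [6, 7] and Uhlenbeck–Yau [16]. For non-central curvature, Atiyah–Bott [1] found the inequalities imposed by the Harder–Narasimhan filtration. Daskalopoulos–Wentworth [3] and Sibley [14] constructed metrics in higher dimensions whose mean curvature is close in $L^p$ to the extremal one. Li–Zhang–Zhang [11] characterized the bundles which carry some metric of positive mean curvature. Wang–Yang–Yau [17] solved a related equation, in which the mean curvature is turned into a Hermitian form by means of the unknown metric and is prescribed to be positive definite. We know of no earlier criterion for an arbitrary given form to be attained exactly. Ours involve no assumption of sign, size or genericity.

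The method is this. The set of curvature forms is invariant under gauge transformations, so it suffices to attain some point of the gauge orbit of the given form. In a Sobolev space of negative order, this orbit is dense in its convex hull. We find a connection whose curvature lies in that hull and then perturb it. The connection may be reducible, and the perturbation then meets a finite dimensional obstruction, which we remove by Brouwer's theorem. The idea of combining approximation within an orbit with the inverse function theorem is due to Kazdan–Warner [10], who used diffeomorphisms to prescribe scalar curvature. The oscillations we use are of the kind familiar from convex integration [9]. The compactness argument in Section 6 follows Uhlenbeck–Yau [16] and Simpson [15].

Section 1 collects standard facts. In Section 2 we study the convex hull of a gauge orbit, and in Section 3 we deal with the obstruction. Section 4 contains the *first main result*, Theorem 4.1, on surfaces. The *second main result*, Theorem 5.2, on holomorphic bundles, is stated in Section 5, and its proof is completed in Section 6. Section 7 is devoted to an example.

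## 1. Preliminaries

Manifolds are closed and connected, and all data are smooth unless otherwise stated. We write $L^p_k$ for Sobolev spaces and $\Delta_A=d_A^*d_A$. Integrals of functions refer to the Riemannian volume. The rest of this section is needed only from Section 5 on.

Let $(X,\omega)$ be a Kähler manifold of complex dimension $n$, and $V$ a Hermitian vector bundle of rank $r$ on $X$. A unitary connection $A$ on $V$ is *integrable* if $F_A$ has type $(1,1)$. It then defines a holomorphic structure $E_A$ on $V$, and every holomorphic structure arises in this way. Put
$$R_A=i\Lambda F_A,\qquad \deg S=2\pi\int_X c_1(S)\wedge\frac{\omega^{n-1}}{(n-1)!},$$
so that $\int\operatorname{tr}R_A=\deg E_A$.

For a self-adjoint matrix $\Phi$, let $\lambda_1(\Phi)\ge\dots\ge\lambda_r(\Phi)$ be its eigenvalues, and put $\sigma_k=\lambda_1+\dots+\lambda_k$. Suppose $\eta=c+\sum b_\alpha\pi_\alpha$, where $c$ is a real scalar, $b_\alpha\geq0$, and the $\pi_\alpha$ are nested orthogonal projections of ranks $k_\alpha$. Ky Fan's maximum principle gives
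$$\max_{u\in U(r)}\operatorname{tr}(\eta\,u\Phi u^{-1})=c\operatorname{tr}\Phi+\sum b_\alpha\sigma_{k_\alpha}(\Phi).\tag{1.1}$$

A saturated subsheaf $S\subset E_A$ is a subbundle outside an analytic set of codimension at least two. The orthogonal projection $\pi$ onto it satisfies the Chern–Weil formula [15, Lemma 3.2]
$$\deg S=\int\operatorname{tr}(\pi R_A)-\int|\bar\partial_A\pi|^2 .\tag{1.2}$$
Conversely, the regularity theorem of Uhlenbeck–Yau [16] says that every $\pi\in L^2_1$ with $\pi=\pi^*=\pi^2$ and $(1-\pi)\bar\partial_A\pi=0$ is the projection onto a saturated subsheaf.

For a self-adjoint endomorphism $s$ of $V$, let $A_s$ be the unitary connection with $\bar\partial_{A_s}=e^{s/2}\circ\bar\partial_A\circ e^{-s/2}$. Then $E_{A_s}\cong E_A$, and
$$R_{A_s}=e^{s/2}\big(R_A+i\Lambda\bar\partial_A(e^{-s}\partial_Ae^s)\big)e^{-s/2}.\tag{1.3}$$
By the Kähler identities, $\operatorname{tr}R_{A_s}=\operatorname{tr}R_A+\frac12\Delta\operatorname{tr}s$, and the derivative of $s\mapsto R_{A_s}$ at $0$ is $\frac12\Delta_A$. Moreover
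$$R_{A_s}=\Theta(s)\Delta_As+N(x,s,d_As),\qquad \Theta(s)=\frac{\sinh(\frac12\operatorname{ad}s)}{\operatorname{ad}s}.\tag{1.4}$$
Here $\Theta(s)$ is an automorphism of the space of self-adjoint endomorphisms and of its traceless subspace. The term $N$ is smooth, and polynomial of degree at most two in its last argument.

For $l>0$ put $\varphi_l(y)=\int_0^le^{ty}\,dt>0$. Multiply (1.3) by $s$, take the trace, and use $e^{-s}\partial_Ae^s=\varphi_1(-\operatorname{ad}s)\partial_As$. This gives the pointwise identity
$$\operatorname{tr}\big((R_{A_s}-R_A)s\big)=\tfrac14\Delta|s|^2+D(s),\qquad D(s)=\langle\varphi_1(\operatorname{ad}s)\bar\partial_As,\bar\partial_As\rangle\ge0 .\tag{1.5}$$

**Lemma 1.6.** *Fix $A$ and $c>0$. Let $s$ be traceless and self-adjoint, with $\sup|R_{A_s}|\le c$. Then*

(i) *$\sup|s|\le C(1+\|s\|_{L^2})$, with $C$ independent of $s$;*

(ii) *$\|s\|_{C^{1,1/2}}$ is bounded in terms of $\sup|s|$.*

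*Proof.* By [15, Lemma 3.1], $\Delta\log\operatorname{tr}e^s$ is at most a constant multiple of $|R_{A_s}|+|R_A|$. Since $|s|/r\le\log\operatorname{tr}e^s\le|s|+\log r$, Green's formula gives (i).

For (ii) we use [2, Proposition 1]. It gives an interior $C^{1,\alpha}$ bound for a positive Hermitian matrix function $h$ in terms of uniform bounds for $h$, $h^{-1}$ and $\Lambda\bar\partial(h^{-1}\partial h)$. In view of (1.3), it applies to the matrix of the metric $\langle e^s\cdot,\cdot\rangle$ in a local holomorphic frame. ∎

## 2. The convex hull of a gauge orbit

Let $M$ be a Riemannian manifold of dimension $d\geq 2$, and fix $p$ with $2d<p<\infty$. Let $K$ be a compact connected Lie group, $Q$ a principal $K$-bundle on $M$, and $W$ the vector bundle associated with an orthogonal representation of $K$. Write $K_x$ for the automorphism group of the fibre $Q_x$. It acts on $W_x$.

Fix a section $\Phi$ of $W$. For a section $\xi$ of $\operatorname{ad}(Q)$ put $e(\xi)=\exp(\xi)\Phi$. We have $|e(\xi)|=|\Phi|$ and $|e(\xi)-e(\xi')|\le C|\xi-\xi'|$ pointwise. Hence $e$ extends to a continuous map from $L^p$ to $L^p$. Put
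$$Y=L^p_{-1}(W),\qquad \mathcal O=\{e(\xi):\xi\text{ smooth}\},$$
and let $\mathcal C$ be the closed convex hull of $\mathcal O$ in $Y$. Thus $\mathcal O$ consists of smooth gauge transforms of $\Phi$. For $\eta\in L^1(W)$ put
$$\beta(\eta)=\int_M\max_{k\in K_x}\langle\eta(x),k\Phi(x)\rangle .\tag{2.1}$$
We say that a continuous section $\Psi$ of $W$ is *dominated* by $\Phi$ if $\Psi(x)$ lies in the convex hull of $K_x\Phi(x)$ for every $x$.

**Lemma 2.2.** *For every $\eta\in L^1(W)$ we have $\sup_{\Phi'\in\mathcal O}\int\langle\eta,\Phi'\rangle=\beta(\eta)$. Every section dominated by $\Phi$ lies in $\mathcal C$.*

*Proof.* The inequality $\le$ is clear. Both sides are Lipschitz in $\eta\in L^1$, so we may assume that $\eta$ is continuous. Let $\varepsilon>0$. The exponential map of $K$ is onto. Hence for each $x$ there is a smooth section of $\operatorname{ad}(Q)$ whose exponential attains the maximum in (2.1) at $x$, and so attains it up to $\varepsilon$ near $x$. Piecing together finitely many of these, we get a bounded measurable $\xi$ which attains the maximum up to $\varepsilon$ everywhere. Approximating $\xi$ in $L^p$ by smooth sections proves the first claim.

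If $\Psi$ is dominated by $\Phi$, then $\int\langle\eta,\Psi\rangle\le\beta(\eta)$ for all $\eta\in L^1$. The dual of $Y$ is contained in $L^1$, so $\Psi\in\mathcal C$ by the Hahn–Banach theorem. ∎

The next lemma says that $\mathcal O$ is dense in $\mathcal C$, and that the approximation can be made with parameters.

**Lemma 2.3.** *Let $T$ be a simplex, $\ell\colon T\to\mathcal C$ an affine map, and $\varepsilon>0$. There is a continuous map $\gamma\colon T\to Y$ with values in $\mathcal O$ such that $\|\gamma(t)-\ell(t)\|_Y<\varepsilon$ for all $t$.*

*Proof.* Approximate the images of the vertices by convex combinations of finitely many elements $e(\xi_0),\dots,e(\xi_N)$ of $\mathcal O$. This reduces us to the case where $T$ is the standard $N$-simplex and $\ell(t)=\sum t_je(\xi_j)$.

Divide $[0,1)$ into consecutive half-open intervals of lengths $t_0,\dots,t_N$. Let $\chi_{j,t}$ be the indicator function of the $j$-th interval, extended to $\mathbf R$ with period one. Choose a Morse function $f$ on $M$ and put
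$$\xi_{m,t}=\sum_j\chi_{j,t}(mf)\,\xi_j\qquad(m=1,2,\dots).$$
The image under $f$ of the volume measure is absolutely continuous. In particular, $t\mapsto\xi_{m,t}$ is continuous in $L^p$. At each point exactly one of the indicator functions is non-zero, so
$$e(\xi_{m,t})-\ell(t)=\sum_j\big(\chi_{j,t}(mf)-t_j\big)e(\xi_j).\tag{2.4}$$

For $\rho\in L^1(\mathbf R)$, the integral $\int(\chi_{j,t}(my)-t_j)\rho(y)\,dy$ tends to $0$ as $m\to\infty$, uniformly in $t$. This is evident for step functions $\rho$ and follows in general by density. Push forward by $f$ the pairing of each $e(\xi_j)$ with a test section. We find that, along any sequence of parameters $t$, the sections (2.4) tend weakly to zero in $L^p$. The inclusion $L^p\subset Y$ is compact, so (2.4) tends to zero in $Y$, uniformly in $t$.

Fix a large $m$. Let $S_\delta$ be smoothing operators which tend strongly to the identity in $L^p$ as $\delta\to0$. The convergence is uniform on the compact set $\{\xi_{m,t}:t\in T\}$. Hence $\gamma(t)=e(S_\delta\xi_{m,t})$ has the required properties for small $\delta$. ∎

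## 3. The obstruction at a reducible connection

We keep the notation of Section 2. Let $A$ be a connection on $Q$. Consider a differential operator on sections of $W$ of the form
$$\mathcal R(s)=\Theta(x,s)\Delta_As+N(x,s,d_As).\tag{3.1}$$
Here $\Theta$ and $N$ are smooth, $\Theta(x,s)$ is an automorphism of $W_x$, and $N$ is polynomial of degree at most two in its last argument.

**Proposition 3.2.** *Suppose that*

(a) *the derivative of $\mathcal R$ at $0$ is a non-zero constant multiple of $\Delta_A$;*

(b) *the section $\Psi=\mathcal R(0)$ is dominated by $\Phi$;*

(c) *$\int\langle\eta,\Psi\rangle<\beta(\eta)$ for every non-zero parallel section $\eta$ of $W$.*

*Then there is a smooth section $s$ with $\mathcal R(s)\in\mathcal O$.*

*Proof.* Since $p>d$, the space $L^p_{-1}$ is a module over the Banach algebra $L^p_1$, and it contains $L^{p/2}$. Hence $\mathcal R$ extends to a smooth map $L^p_1(W)\to Y$.

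Let $Z$ be the finite dimensional space of parallel sections, and let $\Pi\colon Y\to Z$ be the $L^2$ projection. The operator $\Delta_A$ maps $L^p_1\cap Z^\perp$ isomorphically onto $\ker\Pi$. By (a), the map
$$(L^p_1\cap Z^\perp)\times Z\longrightarrow Y,\qquad(s,z)\mapsto\mathcal R(s)+z,$$
is therefore a local diffeomorphism at the origin. So there are smooth maps $s(\cdot)$ and $z(\cdot)$ on a neighbourhood $B$ of $\Psi$ in $Y$ with
$$\mathcal R(s(y))+z(y)=y,\qquad z(\Psi)=0,\qquad dz(\Psi)=\Pi .\tag{3.3}$$
We must find a zero of $z$ in $\mathcal O\cap B$.

By (b) and Lemma 2.2, $\Psi\in\mathcal C$. By (c) and Lemma 2.2, the convex set $\Pi(\mathcal C-\Psi)\subset Z$ has no supporting hyperplane at $0$. It therefore contains a simplex $T$ which is a neighbourhood of $0$ in $Z$. Lifting the vertices, we get an affine map $\ell\colon T\to\mathcal C$ with $\Pi(\ell(t)-\Psi)=t$. Let $\rho>0$ be such that $T$ contains the ball of radius $\rho$ about $0$ in $Z$.

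For small $\delta>0$, the affine map $\ell_\delta=\Psi+\delta(\ell-\Psi)$ takes values in $\mathcal C\cap B$. By (3.3), $z(\ell_\delta(t))=\delta t+O(\delta^2)$ uniformly in $t$. Fix $\delta$ so small that the error is less than $\delta\rho/2$. Lemma 2.3, applied to $\ell_\delta$, gives a continuous map $\gamma\colon T\to\mathcal O\cap B$ with
$$|z(\gamma(t))-\delta t|<\delta\rho\qquad(t\in T).$$
Thus $t\mapsto t-\delta^{-1}z(\gamma(t))$ maps $T$ into itself. By Brouwer's theorem it has a fixed point $t$. Then $z(\gamma(t))=0$, and $s=s(\gamma(t))$ satisfies $\mathcal R(s)=\gamma(t)\in\mathcal O$.

The section $\gamma(t)$ is smooth, so (3.1) gives $\Delta_As\in L^{p/2}$. Since $p>2d$, it follows that $s\in L^{p/2}_2\subset C^{1,\alpha}$ for some $\alpha>0$. Schauder theory now shows that $s$ is smooth. ∎

## 4. The first main result

**Theorem 4.1.** *Let $\Sigma$ be a closed oriented surface of positive genus. Let $G$ be a connected semisimple Lie group with finite centre, and $K$ a maximal compact subgroup. The following are equivalent.*

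(i) *For every principal $G$-bundle $P$ on $\Sigma$, every $F\in\Omega^2(\Sigma,\operatorname{ad}(P))$ is the curvature of a smooth connection on $P$.*

(ii) *$K$ is semisimple.*

Condition (ii) says that $G$ has no non-compact simple factor of Hermitian type. It holds for compact groups, for complex groups, and for $SL(m,\mathbf R)$ with $m\ge3$.

*Proof.* Suppose that (ii) fails. Bundles on $\Sigma$ are classified by $\pi_1(G)$, which is now infinite and injects into $\pi_1(\operatorname{Ad}G)$. The semi-algebraic set $\operatorname{Hom}(\pi_1\Sigma,\operatorname{Ad}G)$ has finitely many components, so only finitely many bundles are flat. On the others, $F=0$ is not a curvature form.

Now assume (ii). Dividing by the centre changes neither connections nor adjoint-valued forms, and an adjoint group is the product of its simple factors. So we may assume that the Lie algebra $\mathfrak g$ is simple.

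Reduce $P$ to a $K$-bundle $Q$. Its class in $\pi_1(K)$ is a central element of the universal cover of $K$. That cover is compact and semisimple, so this element is a commutator by Gotô's theorem [8]. Since the genus is positive, $Q$ therefore carries a flat connection $A$. This settles the case $F\equiv0$, and we assume $F\not\equiv0$.

Choose a metric on $\Sigma$ and a $K$-invariant inner product on $\mathfrak g$. Put $W=\operatorname{ad}(P)=Q\times_K\mathfrak g$ and $\Phi=*F$. Trivialize $Q$ over a disc on which $\Phi$ does not vanish. Every non-zero adjoint orbit spans $\mathfrak g$. Hence we can choose successively distinct points $x_j$ of the disc and elements $g_j\in G$ such that the $\operatorname{Ad}(g_j)\Phi(x_j)$ form a basis of $\mathfrak g$. As $G$ is connected, some gauge transformation of $P$ takes the value $g_j$ at $x_j$ for every $j$. The problem is gauge invariant, so we may assume that the $\Phi(x_j)$ themselves span $\mathfrak g$.

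We apply Proposition 3.2 to
$$\mathcal R(s)=*F_{A+*d_As}=-\Delta_As+\tfrac12*[*d_As\wedge*d_As].$$
Condition (a) is clear, and $\Psi=0$. The $K$-invariant vectors in $\mathfrak g$ form the centre of the Lie algebra of $K$, which is zero. So every $K$-orbit in $\mathfrak g$ has barycentre $0$, and (b) holds.

For the same reason, the integrand of $\beta(\eta)$ is non-negative, and it vanishes at $x$ only if $\eta(x)$ is orthogonal to the whole orbit $K_x\Phi(x)$. Suppose that $\eta$ is parallel and $\beta(\eta)=0$. In our trivialization, all values of $\eta$ lie in a single orbit $K\eta_0$. Hence $\eta_0$ is orthogonal to every $\Phi(x_j)$, and $\eta=0$. This proves (c).

We obtain a smooth connection on $P$ whose curvature is a gauge transform of $F$. The inverse gauge transformation carries it to a connection with curvature $F$. ∎

The genus entered the proof of (ii) ⇒ (i) only through the existence of $A$. So this implication also holds for the trivial bundle on the sphere.

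**Corollary 4.2.** *Let $G$ be compact and connected, and $P$ a principal $G$-bundle on a closed oriented surface $\Sigma$ of positive genus. Write $F^{\mathfrak z}$ for the component of $F\in\Omega^2(\Sigma,\operatorname{ad}(P))$ in the centre $\mathfrak z$ of $\mathfrak g$. Then $F$ is a curvature form if and only if $\int_\Sigma F^{\mathfrak z}=\int_\Sigma F_A^{\mathfrak z}$ for one, and hence every, connection $A$.*

*Proof.* The map $G\to\operatorname{Ad}G\times G/[G,G]$ is a finite covering. So a connection on $P$ is the same as a pair of connections on the two associated bundles. Apply Theorem 4.1 to the first and de Rham's theorem to the second. ∎

## 5. The second main result

We return to the setting of Section 1. Let $\Phi$ be a self-adjoint endomorphism of $V$.

**Definition 5.1.** A holomorphic structure $E$ on $V$ is *$\Phi$-stable* if $\deg E=\int_X\operatorname{tr}\Phi$ and
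$$\deg S<\int_X\big(\lambda_1(\Phi)+\dots+\lambda_k(\Phi)\big)$$
for every saturated subsheaf $S\subset E$ of rank $k$ with $0<k<r$.

It is *$\Phi$-polystable* if there is a smooth orthogonal decomposition $(V,\Phi)=\bigoplus(V_j,\Phi_j)$ such that $E\cong\bigoplus E_j$, where each $E_j$ is a $\Phi_j$-stable holomorphic structure on $V_j$.

For scalar $\Phi$ with the correct integral, these are the usual notions.

**Theorem 5.2.** *Let $V$ be a Hermitian vector bundle on a compact Kähler manifold, $E$ a holomorphic structure on $V$, and $\Phi$ a smooth self-adjoint endomorphism of $V$. There is a smooth integrable unitary connection $A$ on $V$ with*
$$E_A\cong E\qquad\text{and}\qquad i\Lambda F_A=\Phi$$
*if and only if $E$ is $\Phi$-polystable.*

In particular, a $\Phi$-polystable bundle has a Hermitian metric whose mean curvature has the eigenvalues $\lambda_j(\Phi(x))$ at every point $x$.

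*Beginning of the proof.* Suppose $R_A=\Phi$. Then $\deg E_A=\int\operatorname{tr}\Phi$. Let $S\subset E_A$ be a saturated subsheaf of rank $k$, with projection $\pi$. By (1.1) and (1.2),
$$\deg S\le\int\sigma_k(\Phi)-\int|\bar\partial_A\pi|^2 .\tag{5.3}$$
If $E_A$ is not $\Phi$-stable, then $\bar\partial_A\pi=0$ for some $S$ with $0<k<r$. By Hartogs' theorem, $\pi$ extends holomorphically over the singular set of $S$. Being self-adjoint, it is parallel. Thus $V$, $A$ and $\Phi=R_A$ split orthogonally. Induction on the rank shows that $E_A$ is $\Phi$-polystable.

For the converse it suffices, by taking direct sums, to treat a $\Phi$-stable bundle. This is done in the next section.

## 6. Reduction to a relaxed equation

We use Section 2 with $K=U(r)$ acting on self-adjoint endomorphisms by conjugation. The function $\beta$ is then computed by (1.1).

**Proposition 6.1.** *If $E$ is $\Phi$-stable, there is an integrable unitary connection $A'$ with $E_{A'}\cong E$ such that $R_{A'}$ is dominated by $\Phi$.*

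*Proof.* Start with a connection $A$ defining $E$. The function $\operatorname{tr}\Phi-\operatorname{tr}R_A$ has integral zero. Replacing $A$ by $A_f$ for a suitable scalar function $f$, we may therefore assume $\operatorname{tr}R_A=\operatorname{tr}\Phi$. From now on $s$ is traceless and self-adjoint.

*Step 1: the equation.* For such an endomorphism $s$ of $V_x$, define a weighted average over the unitary group of $V_x$, with normalized Haar measure $du$:
$$m(s)=\frac1{J(s)}\int u\Phi u^{-1}\,e^{-\operatorname{tr}(su\Phi u^{-1})}\,du,\qquad J(s)=\int e^{-\operatorname{tr}(su\Phi u^{-1})}\,du .$$
It depends smoothly on $(x,s)$ and lies in the convex hull of the conjugacy class of $\Phi(x)$. In particular $|m(s)|\le|\Phi|$ and $\operatorname{tr}m(s)=\operatorname{tr}\Phi$. It suffices to solve
$$R_{A_s}=m(s).\tag{6.2}$$

Jensen's inequality for the weighted measure gives $\operatorname{tr}(m(s)s)\le-\log J(s)$. On a ball of radius $(1+|s|)^{-1}$ about a minimum point, the function $u\mapsto\operatorname{tr}(su\Phi u^{-1})$ exceeds its minimum by at most a constant. Estimating $J(s)$ from below by the integral over this ball, we get
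$$\operatorname{tr}(m(s)s)\le\min_u\operatorname{tr}(su\Phi u^{-1})+C\log(2+|s|).\tag{6.3}$$

*Step 2: a perturbed equation.* For $\varepsilon>0$ and $0\le\tau\le1$, consider
$$R_{A_s}=\tau\,m(s)+(1-\tau)R_A-\varepsilon s .\tag{6.4}$$
By (1.5), a solution satisfies
$$\tfrac14\Delta|s|^2+D(s)+\varepsilon|s|^2=\tau\operatorname{tr}\big((m(s)-R_A)s\big).\tag{6.5}$$
Evaluating at a maximum of $|s|$ gives
$$\varepsilon\sup|s|\le\tau\sup(|\Phi|+|R_A|).$$
Hence $R_{A_s}$ is bounded independently of $\varepsilon$ and $\tau$, and Lemma 1.6 applies. For fixed $\varepsilon$, all solutions lie in a bounded subset of $C^{1,1/2}$.

The two sides of (6.4) have the same trace. By (1.4), the equation can therefore be written
$$s=(\Delta_A+1)^{-1}H_\tau(x,s,d_As),$$
with $H_\tau$ smooth, traceless and self-adjoint. The right-hand side is a compact homotopy on the space of traceless self-adjoint sections of class $C^{1,1/2}$, and its fixed points are smooth.

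For $\tau=0$, the estimate above shows that $s=0$ is the only solution. It is non-degenerate, because $\frac12\Delta_A+\varepsilon$ is invertible. So the Leray–Schauder degree is $\pm1$, and (6.4) has a solution $s_\varepsilon$ for $\tau=1$.

*Step 3: a uniform bound.* We claim that $\|s_\varepsilon\|_{L^2}$ is bounded as $\varepsilon\to0$. Suppose instead that $l_j=\|s_j\|_{L^2}\to\infty$ for a sequence $s_j$ of these solutions, and put $v_j=s_j/l_j$. By Lemma 1.6(i), the $v_j$ are uniformly bounded. Integrate (6.5), use (6.3), and divide by $l_j$. This gives
$$\int\langle\varphi_{l_j}(\operatorname{ad}v_j)\bar\partial_Av_j,\bar\partial_Av_j\rangle+\int\operatorname{tr}(R_Av_j)+\beta(-v_j)\le o(1).\tag{6.6}$$

The function $\varphi_l$ increases with $l$, and $\varphi_1$ has a positive lower bound on bounded sets. Since $v_j$ is self-adjoint, it follows that $v_j$ is bounded in $L^2_1$. After passing to a subsequence, $v_j\to v$ weakly in $L^2_1$, strongly in $L^2$, and almost everywhere. The limit is bounded and traceless, and $\|v\|_{L^2}=1$.

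For fixed $l$, the operators $\varphi_l(\operatorname{ad}v_j)^{1/2}$ converge boundedly almost everywhere. Hence $\varphi_l(\operatorname{ad}v_j)^{1/2}\bar\partial_Av_j$ converges weakly in $L^2$ to $\varphi_l(\operatorname{ad}v)^{1/2}\bar\partial_Av$. By lower semicontinuity, (6.6) yields
$$\int\langle\varphi_l(\operatorname{ad}v)\bar\partial_Av,\bar\partial_Av\rangle+\int\operatorname{tr}(R_Av)+\beta(-v)\le0\qquad\text{for all }l>0 .$$

At each point take an orthonormal eigenbasis of $v$, with eigenvalues $y_a$, and let $w_{ab}$ be the matrix entries of $\bar\partial_Av$. The first integrand is $\sum\varphi_l(y_a-y_b)|w_{ab}|^2$. As $l\to\infty$, $\varphi_l(y)$ increases to $+\infty$ for $y\ge0$ and to $1/|y|$ for $y<0$. By monotone convergence, $w_{ab}=0$ almost everywhere whenever $y_a\ge y_b$, and
$$\int\sum_{y_a<y_b}\frac{|w_{ab}|^2}{y_b-y_a}+\int\operatorname{tr}(R_Av)+\beta(-v)\le0 .\tag{6.7}$$

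In particular, $\bar\partial\operatorname{tr}v^k=k\operatorname{tr}(v^{k-1}\bar\partial_Av)=0$ for every $k$. So the eigenvalues of $v$ are constant. Let $c_1<\dots<c_q$ be the distinct ones. We have $q\ge2$, because $v$ is traceless and non-zero.

For $\alpha<q$ put $b_\alpha=c_{\alpha+1}-c_\alpha>0$. Let $\pi_\alpha$ be the spectral projection for the eigenvalues $\le c_\alpha$, and $k_\alpha$ its rank. Then
$$-v=-c_q+\sum b_\alpha\pi_\alpha .$$
Each $\pi_\alpha$ is a polynomial in $v$, so it lies in $L^2_1$. The $(a,b)$ entry of $\bar\partial_A\pi_\alpha$ equals $w_{ab}/(y_a-y_b)$ if $y_a\le c_\alpha<y_b$, and it vanishes otherwise. Hence $(1-\pi_\alpha)\bar\partial_A\pi_\alpha=0$, and $\pi_\alpha$ is the projection onto a saturated subsheaf $S_\alpha$ of rank $k_\alpha$. The same formula gives
$$\sum_\alpha b_\alpha|\bar\partial_A\pi_\alpha|^2=\sum_{y_a<y_b}\frac{|w_{ab}|^2}{y_b-y_a}.$$

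Substitute this into (6.7), and use (1.1) and (1.2). The terms containing $c_q$ cancel, and we are left with
$$\sum_\alpha b_\alpha\Big(\int\sigma_{k_\alpha}(\Phi)-\deg S_\alpha\Big)\le0 .$$
This contradicts $\Phi$-stability and proves the claim.

By Lemma 1.6, the $s_\varepsilon$ are now bounded in $C^{1,1/2}$ as $\varepsilon\to0$. By (1.4), (6.4) and Schauder theory, they are bounded in every $C^k$. A subsequence converges smoothly to a solution $s$ of (6.2), and we take $A'=A_s$. ∎

*End of the proof of Theorem 5.2.* Let $E$ be $\Phi$-stable, and let $A$ now denote the connection given by Proposition 6.1. Then $\operatorname{tr}R_{A_s}=\operatorname{tr}\Phi$ for every traceless $s$. We apply Proposition 3.2 to the bundle $W$ of traceless self-adjoint endomorphisms, to the traceless part of $\Phi$, and to the traceless part $\mathcal R(s)$ of $R_{A_s}$.

By Section 1, $\mathcal R$ has the form (3.1) and satisfies (a). Condition (b) holds by the choice of $A$. To check (c), let $\eta$ be a non-zero parallel section of $W$. It is not scalar, so $\eta=c+\sum b_\alpha\pi_\alpha$, where the sum is non-empty, $b_\alpha>0$, and the $\pi_\alpha$ are nested parallel projections onto proper non-zero holomorphic subbundles $S_\alpha$, of ranks $k_\alpha$. By (1.2), $\Phi$-stability and (1.1),
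$$\int\operatorname{tr}(\eta R_A)=c\deg E+\sum b_\alpha\deg S_\alpha<c\int\operatorname{tr}\Phi+\sum b_\alpha\int\sigma_{k_\alpha}(\Phi)=\beta(\eta).$$
As $\eta$ is traceless, neither side changes when $R_A$ and $\Phi$ are replaced by their traceless parts. So (c) holds.

Thus $R_{A_s}=u\Phi u^{-1}$ for some smooth $s$ and some smooth unitary gauge transformation $u$. The transform of $A_s$ by $u^{-1}$ is the required connection. ∎

One consequence is a converse to the inequalities of Atiyah–Bott. Normalize $X$ to have volume one. Let $\mu_1\ge\dots\ge\mu_r$ be the Harder–Narasimhan slopes of $E$, repeated according to rank. Let $\mathcal P$ be the polyhedron of vectors $\nu_1\ge\dots\ge\nu_r$ with $\sum\nu_j=\deg E$ and
$$\nu_1+\dots+\nu_k\ge\mu_1+\dots+\mu_k\qquad(0<k<r).\tag{6.8}$$

**Corollary 6.9.** *The set of vectors $\big(\int\lambda_1(R_A),\dots,\int\lambda_r(R_A)\big)$ with $E_A\cong E$ is contained in $\mathcal P$. It contains every point of $\mathcal P$ at which the inequalities (6.8) are strict.*

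*Proof.* When $k$ is the rank of a term of the Harder–Narasimhan filtration, (6.8) follows from (5.3). Between two such ranks, the left-hand side is concave in $k$ and the right-hand side is affine. This proves the first claim.

For the second, put $\bar\mu=\deg E/r$. Choose a function $\chi\ge0$ of integral one, supported in a ball over which $V$ is unitarily trivialized, and put
$$\Phi=\bar\mu+\chi\operatorname{diag}(\nu_1-\bar\mu,\dots,\nu_r-\bar\mu).$$
Then $\int\lambda_j(\Phi)=\nu_j$. Every subsheaf of rank $k$ has degree at most $\mu_1+\dots+\mu_k$. So $E$ is $\Phi$-stable, and Theorem 5.2 applies. ∎

## 7. An example

Let $X$ be the Riemann sphere, of area one, and let $V$ have rank two and first Chern number one. This case is not covered by Corollary 4.2. The holomorphic structures on $V$ are $E^{(a)}=\mathcal O_X(a)\oplus\mathcal O_X(1-a)$ with $a\ge1$. In our normalization, the largest degree of a line subbundle of $E^{(a)}$ is $2\pi a$.

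Let $\Phi$ be self-adjoint with $\int\operatorname{tr}\Phi=2\pi$, and put $I=\int\lambda_1(\Phi)$. By Theorem 5.2 and (5.3), $\Phi$ is attained on $E^{(a)}$ if $I>2\pi a$, and it is not attained if $I<2\pi a$. If $I=2\pi a$, it is attained exactly when $V$ has a smooth line subbundle of Chern number $a$ on which $\Phi$ acts by $\lambda_1(\Phi)$.

Consequently, $-i\Phi\,\omega$ is the curvature of a unitary connection on $V$ if and only if either $I>2\pi$, or $I=2\pi$ and there is such a line subbundle of Chern number one.

For instance, write $V=L\oplus L^\perp$, where $L$ has an arbitrary Chern number $b$, and put
$$\Phi_t=\operatorname{diag}(2\pi+t,\,-t),\qquad|t|<\pi .$$
For $t>0$, the form $-i\Phi_t\,\omega$ is a curvature form for every $b$. For $t=0$ it is one only when $b=1$, and for $t<0$ it never is. Thus, among the forms whose trace has the correct integral, the curvature forms make up a set which is neither open nor closed.
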